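\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[a4paper,margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Question}[Th]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title{Piecewise periodic sets, geometric progressions and gaps in primitive sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beiglb\"ock, Bergelson, Hindman and Strauss asked whether a subset of $\N$ with bounded gaps must contain arbitrarily long geometric progressions. We study how small the gaps of a progression-free set can be, and construct:
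\begin{enumerate}[(a)]
\item a set with no three-term geometric progression of integer ratio whose gaps up to $x$ are at most $\exp(C\sqrt{\log\log x})$;
\item a set with no three-term geometric progression of any ratio whose gaps up to $x$ are at most $\exp(C\sqrt{\log x})$;
\item for every $\vep>0$, a primitive set whose gaps up to $x$ are $O((\log x)^{1+\vep})$.
\end{enumerate}
The best earlier bounds known to us are $\exp(O(\sqrt{\log x}))$, a fixed power of $x$, and $\exp(O(\sqrt{\log x\log\log x}))$, respectively. Our sets are glued from periodic pieces. For sets with short almost periods we determine the smallest possible gaps, up to $o(1)$ in the exponent, in terms of van der Waerden numbers, and we answer the above question affirmatively. The question for arbitrary sets is not settled here.
\end{abstract}

\section{Introduction}

Van der Waerden's theorem \cite{vdW} implies that every \emph{syndetic} set $A\subset\N$, that is, every set with bounded gaps, contains arbitrarily long arithmetic progressions. By Szemer\'edi's theorem \cite{Sz}, it is enough that the upper density $\overline d(A)=\limsup_{N\to\infty}|A\cap[1,N]|/N$ be positive. For geometric progressions density does not suffice: the squarefree numbers have density $6/\pi^2$ and contain no solution of $ac=b^2$ with $a\neq c$. Their gaps are unbounded, however, and this leaves room for the following question.

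\begin{Question}[Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS}]\label{q:bbhs}
Does every syndetic subset of $\N$ contain arbitrarily long geometric progressions?
\end{Question}

Partial positive results can be found in \cite{GKR,Patil}. In the other direction, one looks for progression-free sets with gaps as small as possible. We begin by fixing the terminology.

\begin{Def}
A \emph{$k$-term geometric progression} is a set $\{a,ar,\ldots,ar^{k-1}\}\subset\N$ with $r>1$. It is \emph{integral} if $r\in\N$. A set with no integral two-term progression is called \emph{primitive}. For an infinite set $A\subset\N$, let $g_A(x)$ be the least $h\in\N$ such that $A\cap(m,m+h]\neq\emptyset$ for all integers $0\leq m\leq x$.
\end{Def}

The following bounds were previously available.
\begin{itemize}
\item For the squarefree numbers, $g_A(x)\ll x^{1/5-\eta}$ with a small $\eta>0$ (Pandey \cite{Pandey}, improving on \cite{FT}). The $abc$ conjecture gives $x^{o(1)}$ \cite{Gr}. On the other hand, $g_A(x)\gg\log x/\log\log x$ \cite{Er51}.
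\item He \cite{He1} used the probabilistic method to obtain a set without six-term progressions and with $g_A(x)\leq\exp(O(\log x/\log\log x))$. McNew \cite{McN} lowered this to $\exp(O(\sqrt{\log x}))$, a bound that the method also gives for integral three-term progressions. For three-term progressions with arbitrary ratio, we know of no unconditional improvement on the squarefree numbers.
\item McNew \cite{McN} also obtained primitive sets with $g_A(x)\leq\exp(O(\sqrt{\log x\log\log x}))$.
\end{itemize}

Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter \cite{BKLR} study \emph{rational} sets. These are the sets $R\subset\N$ for which $\overline d(R\triangle P)$ can be made arbitrarily small with $P$ periodic. Their idea is to replace a set by periodic approximants, after which congruence conditions decide whether a pattern occurs. They also consider, in \cite[Section 3.2]{BKLR}, sequences that are periodic on long blocks and change their pattern from block to block. Our sets have a similar block structure. For suitable sets of this kind, congruences force all terms of a geometric progression into blocks with the same pattern. What remains is a problem about arithmetic progressions of \emph{scales}, which is governed by the following function.

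\begin{Def}
For $k\geq2$ and $y\geq0$, let $\chi_k(y)$ be the least number of colors needed to color $\Z\cap[0,y]$ without a monochromatic $k$-term arithmetic progression. We write $\kappa=\lceil\log_2k\rceil$.
\end{Def}

Thus $\chi_2(y)=\lfloor y\rfloor+1$, and $\chi_k(y)\to\infty$ by van der Waerden's theorem. For $k\geq3$, the constructions of Behrend \cite{Beh} and Rankin \cite{Ran} give
\begin{equation}\label{eq:rankin}
\chi_k(y)\leq\exp\big(C_k(\log y)^{1/\kappa}\big),\qquad y\geq2
\end{equation}
(see Subsection \ref{ss:colorings}). Our first theorem says that any progression-free set can be given very small gaps by a change of small density.

\begin{Th}\label{t:int}
Let $k\geq3$ and $\vep>0$, and let $B\subset\N$ contain no integral $k$-term geometric progression. Then there is a set $A\subset\N$ with no integral $k$-term geometric progression such that $\overline d(A\triangle B)<\vep$ and, for all large $x$,
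\[
g_A(x)\ll\chi_k(\log x)^{1+\vep}\leq\exp\big(C(\log\log x)^{1/\kappa}\big).
\]
If $B$ is rational, then so is $A$.
\end{Th}

For $k=3$ the bound is $\exp(C\sqrt{\log\log x})$. This is smaller than any power of $\log x$, and hence smaller than the true gaps between squarefree numbers. When all ratios are allowed, we obtain the following.

\begin{Th}\label{t:rat}
Let $k\geq3$ and $\vep>0$, and let $B\subset\N$ contain no $k$-term geometric progression. Then there is a set $A\subset\N$ with no $k$-term geometric progression such that $\overline d(A\triangle B)<\vep$ and, for all large $x$,
\[
g_A(x)\leq\exp\big(C(\log x)^{1/\kappa}\big).
\]
If $B$ is rational, then so is $A$.
\end{Th}

In particular, three-term progressions can be avoided with gaps $x^{o(1)}$ unconditionally. For six-term progressions the exponent $1/2$ of \cite{McN} drops to $1/3$. The case $k=2$ takes the following form.

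\begin{Th}\label{t:prim}
For every $\vep>0$ there is a primitive set $A$ with $g_A(x)\ll(\log x)^{1+\vep}$.
\end{Th}

We next explain in what sense Theorems \ref{t:int} and \ref{t:prim} are sharp.

\begin{Def}
Let $D_A(Q,x)$ be the number of $n\leq x$ with $\1_A(n)\neq\1_A(n+Q)$. We call $Q\in\N$ an \emph{almost period of $A$ at $x$} if $D_A(Q,x)\leq\sqrt x$.
\end{Def}

\begin{Th}\label{t:sharp}
Let $k\geq2$ and $\alpha\geq0$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\alpha\geq1$.
\item For every $\vep>0$ there is an infinite set $A$ with no integral $k$-term geometric progression such that, for all large $x$, one has $g_A(x)\leq\chi_k(\log x)^{\alpha+\vep}$ and $A$ has an almost period $Q$ at $x$ with $\log(Q+1)\leq\chi_k(\log x)^{\vep}$.
\end{enumerate}
\end{Th}

The proof also answers Question \ref{q:bbhs} affirmatively for sets with almost periods of size $x^{o(1)}$ (Corollary \ref{c:pos}). We do not resolve Question \ref{q:bbhs} in general. The closest we come to a counterexample is the next result; the trade-off between gaps and lengths was previously studied in \cite{He2}.

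\begin{Th}\label{t:syn}
There are a syndetic set $A$ and a constant $C$ such that every geometric progression in $A$ with ratio $r\in\N\setminus\{1\}$ has at most $C\log\log(r+1)$ terms.
\end{Th}

Several ingredients have antecedents. Sorting integers by their small prime factors is a classical device for primitive sets \cite{Er35}. Congruence conditions that change from one range to the next were used by Erd\H os and S\'ark\"ozy \cite{ES} for another divisibility problem. Unions of intervals were used in \cite{BBHS} to avoid geometric progressions. The coloring behind Theorem \ref{t:syn} is due to Beck \cite{Beck}.

\paragraph{Structure of the paper:}
In Section \ref{s:per} we build the periodic pieces and the colorings of the scales. Section \ref{s:gaps} contains the proofs of Theorems \ref{t:int}, \ref{t:rat}, \ref{t:prim} and \ref{t:syn}. In Section \ref{s:rec} we show that almost periods force progressions and prove Theorem \ref{t:sharp}. The appendix gives a proof of the form of Beck's theorem that we use.

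Throughout, $\log$ is the natural logarithm, $\N_0=\N\cup\{0\}$, and $v_q(n)$ is the exponent of the prime $q$ in $n$. Constants may depend on $k$ and $\vep$.

\section{Periodicity and geometric progressions}\label{s:per}

\subsection{Periodic sets that separate progressions}

In this subsection we construct periodic sets, with small gaps, that no geometric progression can pass between.

\begin{Lemma}\label{l:labels}
Let $0<\vep<1/2$. There are pairwise disjoint sets $P_0,P_1,P_2,\ldots\subset\N$, and positive integers $d_j\leq H_j$ and $Q_j$ for $j\geq1$, with the following properties.
\begin{enumerate}[(i)]
\item $P_0$ is rational and $\overline d(\N\setminus P_0)<\vep$.
\item For $j\geq1$, any $H_j$ consecutive positive integers contain an element of $P_j$, and $H_j\ll j^{1+\vep}$. Moreover, $P_j\subset d_j\N$ and $d_j\to\infty$.
\item $Q_j$ is a common period of $P_1,\ldots,P_j$, and $\log Q_j\ll j^{\vep}$.
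\item If $1\leq i<j$, then no element of $P_i$ divides an element of $P_j$.
\item If $a,b,c\in\bigcup_{j\geq0}P_j$ and $ac=b^2$, then $a,b,c$ lie in the same $P_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $q_s$ be the $\lceil Ks\log^2(s+1)\rceil$-th prime. If $K$ is large, then $q_1<q_2<\cdots$ and $\sum_s1/q_s<\vep$. By Chebyshev's estimate, $q_s\ll s\log^3(s+1)$. Let $P_0$ be the set of integers divisible by no $q_s$. The integers divisible by some $q_s$ with $s>t$ have upper density at most $\sum_{s>t}1/q_s$. This gives (i).

Fix an integer $w>1/\vep$. Enumerate the $w$-element subsets of $\N$ as $S_1,S_2,\ldots$ in such a way that $\ell_j:=\max S_j$ is non-decreasing. All $w$-element subsets of $\{1,\ldots,\ell_j-1\}$ precede $S_j$. Hence $\binom{\ell_j-1}{w}<j$, and so $\ell_j\ll j^{1/w}$. For $j\geq1$ put
\[
d_j=\prod_{s\in S_j}q_s,\qquad
P_j=\{d_jm:\ m\in\N,\ q_s\nmid m\text{ for all }s\leq\ell_j\}.
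\]
In other words,
\begin{equation}\label{eq:val}
n\in P_j\quad\Longleftrightarrow\quad v_{q_s}(n)=\1_{S_j}(s)\ \text{ for all }s\leq\ell_j.
\end{equation}

Among $L=2\ell_j+1$ consecutive integers, at most
\[
\sum_{s\leq\ell_j}\Big(\frac L{q_s}+1\Big)\leq\frac L2+\ell_j<L
\]
are divisible by one of $q_1,\ldots,q_{\ell_j}$. We may therefore take
\[
H_j=(2\ell_j+1)d_j\leq(2\ell_j+1)q_{\ell_j}^{\,w}\ll j^{1+1/w}\log^{3w}(j+1)\ll j^{1+\vep}.
\]
The numbers $d_j$ are distinct, so they tend to infinity. This proves (ii). By \eqref{eq:val}, property (iii) holds with $Q_j=\prod_{s\leq\ell_j}q_s^2$, because $\log Q_j\ll\ell_j\log(\ell_j+1)\ll j^\vep$.

For (iv), choose $s\in S_i\setminus S_j$. Since $s\leq\ell_i\leq\ell_j$, the prime $q_s$ divides every element of $P_i$ and no element of $P_j$. This also shows that $P_i\cap P_j=\emptyset$. Clearly $P_0$ is disjoint from the other sets.

Finally, let $a,b,c$ be as in (v), and suppose that they do not all lie in $P_0$. Let $i$ be the least positive index such that $P_i$ contains one of them, and let $s\in S_i$. By \eqref{eq:val} and the definition of $P_0$, each of $v_{q_s}(a),v_{q_s}(b),v_{q_s}(c)$ is $0$ or $1$, and at least one of them is $1$. Since $v_{q_s}(a)+v_{q_s}(c)=2v_{q_s}(b)$, all three equal $1$. Thus none of $a,b,c$ lies in $P_0$. If one of them lies in $P_j$, then $S_i\subset S_j$, and so $j=i$ because $|S_i|=|S_j|$.
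\end{proof}

We now glue these sets together. Let $I_0,I_1,\ldots$ be consecutive bounded intervals that partition $[1,\infty)$, let $c\colon\N_0\to\N$, and set
\begin{equation}\label{eq:E}
E=\bigcup_{j\geq0}\big(I_j\cap P_{c(j)}\big).
\end{equation}

\begin{Prop}\label{p:glue}
Suppose that $|I_j\cap\N|\geq H_{c(j)}$ for all large $j$.
\begin{enumerate}[(i)]
\item A geometric progression with at least three terms that is contained in $E\cup P_0$ lies either in $P_0$ or in $E$. In the second case, $c$ is constant on the indices of the intervals that contain its terms.
\item If $x+1\in I_J$, then $g_E(x)\leq2\max_{j\leq J+1}H_{c(j)}+O(1)$.
\item If $c(j)\to\infty$, then $E$ has density zero.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (i) follows by applying Lemma \ref{l:labels}(v) to every three consecutive terms.

For (ii), let $m\leq x$ be a large integer, and let $m+1\in I_j$. If $m+H_{c(j)}\in I_j$, then $E$ meets $(m,m+H_{c(j)}]$. Otherwise the least integer of $I_{j+1}$ is at most $m+H_{c(j)}$, and one of the first $H_{c(j+1)}$ integers of $I_{j+1}$ belongs to $E$. The finitely many remaining values of $m$ account for the term $O(1)$.

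For (iii), note that any $L$ consecutive integers in $I_j$ contain at most $L/d_{c(j)}+1$ elements of $E$. We have $d_{c(j)}\to\infty$, and $|I_j\cap\N|\geq d_{c(j)}$ for large $j$. Summing over the intervals that meet $[1,x]$ gives $|E\cap[1,x]|=o(x)$.
\end{proof}

\subsection{Colorings of the scales}\label{ss:colorings}

We first record two properties of $\chi_k$. Splitting an interval into $\lceil M\rceil$ parts with disjoint palettes shows that
\begin{equation}\label{eq:sub}
\chi_k(My)\leq2M\chi_k(y)\qquad\text{for }M\geq1.
\end{equation}

Next, Rankin \cite{Ran} proved that for $k\geq3$ and $N\geq2$ there is a set $F\subset\{0,\ldots,N\}$ with no $k$-term arithmetic progression and with $\delta:=|F|/(N+1)\geq\exp(-C_k'(\log N)^{1/\kappa})$. If $t$ is chosen uniformly from $\{-N,\ldots,N\}$, then $F+t$ contains a given point of $\{0,\ldots,N\}$ with probability at least $\delta/2$. Hence $\{0,\ldots,N\}$ is covered by $O(\delta^{-1}\log N)$ translates of $F$, which proves \eqref{eq:rankin}.

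The logarithms of the terms of a geometric progression form a real arithmetic progression. The next lemma takes care of the rounding.

\begin{Lemma}\label{l:floor}
Let $k\geq3$, $u\geq0$ and $v\geq1$, and put $j_t=\lfloor u+tv\rfloor$ for $0\leq t<k$. If all $j_t$ have the same parity, then they form an arithmetic progression whose difference lies in $[1,v+1]$.
\end{Lemma}

\begin{proof}
The integer $j_t-2j_{t+1}+j_{t+2}$ is even and lies in $(-2,2)$, so it vanishes. Also $1\leq j_1-j_0\leq v+1$.
\end{proof}

\begin{Lemma}\label{l:color}
For every $k\geq3$ there is a function $c\colon\N_0\to\N$, with $c(j)\to\infty$ and $c(j)\leq8\chi_k(j)$, such that for all $u\geq0$ and $v\geq1$ the values $c(\lfloor u+tv\rfloor)$, $0\leq t<k$, are not all equal.
\end{Lemma}

\begin{proof}
The sets $T_s=\{j\in\N_0:2^{s-1}<\chi_k(j)\leq2^s\}$, $s\geq0$, are finite and partition $\N_0$. Each $T_s$ can be colored with the $2^s$ colors $2^s,\ldots,2^{s+1}-1$ without a monochromatic $k$-term arithmetic progression. The palettes are disjoint, so we obtain a coloring $c_0$ of $\N_0$ with no such progression. It satisfies $c_0(j)\to\infty$ and $c_0(j)<4\chi_k(j)$.

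Put $c(j)=2c_0(j)$ for even $j$ and $c(j)=2c_0(j)-1$ for odd $j$. Then $c(j)$ determines both $c_0(j)$ and the parity of $j$, and the claim follows from Lemma \ref{l:floor}.
\end{proof}

\section{Progression-free sets with small gaps}\label{s:gaps}

Each of the four constructions in this section is an instance of \eqref{eq:E}. We may assume that $\vep<1/2$, and we take the sets $P_j$ from Lemma \ref{l:labels}.

\subsection{Integer ratios}

\begin{proof}[Proof of Theorem \ref{t:int}]
Define $E$ by \eqref{eq:E}, with $I_j=[2^j,2^{j+1})$ and with $c$ from Lemma \ref{l:color}. Since
\[
H_{c(j)}\ll\chi_k(j)^{1+\vep}\leq(j+1)^{1+\vep},
\]
Proposition \ref{p:glue} applies. Put
\[
A=E\cup(B\cap P_0).
\]
Then $A\triangle B\subset\N\setminus P_0$, so $\overline d(A\triangle B)<\vep$. The set $E$ has density zero and $P_0$ is rational. Therefore $A$ is rational whenever $B$ is.

Suppose that $A$ contains $a,ar,\ldots,ar^{k-1}$ with an integer $r\geq2$. These terms cannot all lie in $P_0$, since they would then lie in $B$. By Proposition \ref{p:glue}(i), the values
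\[
c\big(\lfloor\log_2a+t\log_2r\rfloor\big),\qquad0\leq t<k,
\]
are all equal. As $\log_2r\geq1$, this contradicts Lemma \ref{l:color}.

Finally, Proposition \ref{p:glue}(ii) and \eqref{eq:sub} give
\[
g_A(x)\leq g_E(x)\ll\chi_k\big(\log_2(x+1)+1\big)^{1+\vep}\ll\chi_k(\log x)^{1+\vep}.
\]
The explicit bound follows from \eqref{eq:rankin}.
\end{proof}

\subsection{Rational ratios}

A rational ratio can be close to $1$, so we need finer intervals. The first term of the progression limits how close it can be.

\begin{proof}[Proof of Theorem \ref{t:rat}]
For $s\geq0$ let $M_s=\lceil2^{(s+1)/2}\rceil$, and divide $[2^s,2^{s+1})$ into the intervals
\[
I_{s,j}=\big[2^{s+j/M_s},\,2^{s+(j+1)/M_s}\big),\qquad0\leq j<M_s.
\]
With $c$ as in Lemma \ref{l:color}, give $I_{s,j}$ the label
\[
c'(s,j)=(s+c(j))^2+s.
\]
Since $0\leq s<s+c(j)$, the label determines both $s$ and $c(j)$. Let $E=\bigcup_{s,j}\big(I_{s,j}\cap P_{c'(s,j)}\big)$.

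By \eqref{eq:rankin}, for $s\geq1$ we have
\[
H_{c'(s,j)}\ll\big(s+8\chi_k(M_s)\big)^{3}\leq\exp\big(O(s^{1/\kappa})\big).
\]
On the other hand, $I_{s,j}$ has length at least $2^s(\log2)/M_s\gg2^{s/2}$. Since $\kappa\geq2$, Proposition \ref{p:glue} applies. It shows that $E$ has density zero and that $g_E(x)\leq\exp(O((\log x)^{1/\kappa}))$. Put $A=E\cup(B\cap P_0)$. The assertions about $\overline d(A\triangle B)$ and rationality follow as in the previous proof.

Suppose that $A$ contains $a,ar,\ldots,ar^{k-1}$ with $r>1$. As before, all terms lie in $E$, and their intervals carry the same label. In particular, they all lie in one block $[2^s,2^{s+1})$. Write $r=p/q$ in lowest terms. Since $ar^2$ is an integer, $q^2$ divides $a$, and hence $q\leq M_s$. Using $\log_2(1+y)\geq y$ for $0\leq y\leq1$, we get
\[
M_s\log_2r\geq M_s\log_2(1+1/q)\geq M_s/q\geq1.
\]
Put $u=M_s(\log_2a-s)$ and $v=M_s\log_2r$. Then $ar^t\in I_{s,\lfloor u+tv\rfloor}$, so the values $c(\lfloor u+tv\rfloor)$, $0\leq t<k$, are all equal. This contradicts Lemma \ref{l:color}.
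\end{proof}

\subsection{Primitive sets and syndetic sets}

\begin{proof}[Proof of Theorem \ref{t:prim}]
Let $A$ be the set \eqref{eq:E} with $I_j=[2^j,2^{j+1})$ and $c(j)=j+1$. Proposition \ref{p:glue}(ii) gives $g_A(x)\ll(\log x)^{1+\vep}$. Suppose that $a,b\in A$ and that $a$ is a proper divisor of $b$. Then $b\geq2a$, so $a\in P_i$ and $b\in P_j$ with $1\leq i<j$. This is excluded by Lemma \ref{l:labels}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:syn}]
Let $\beta\colon\N_0\to\{0,1\}$ be the coloring of Theorem \ref{t:beck} in the appendix. Put $c(j)=1+\beta(j)$ for even $j$ and $c(j)=3+\beta(j)$ for odd $j$. Let $A$ be the set \eqref{eq:E} with $I_j=[2^j,2^{j+1})$. Since $c$ is bounded, $A$ is syndetic by Proposition \ref{p:glue}(ii).

Suppose that $A$ contains $a,ar,\ldots,ar^{k-1}$ with $k\geq3$ and an integer $r\geq2$. By Proposition \ref{p:glue}(i), the integers $\lfloor\log_2(ar^t)\rfloor$ have the same parity and the same color under $\beta$. By Lemma \ref{l:floor}, they form an arithmetic progression with difference at most $\log_2r+1$. Hence
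\[
k\leq40\log_2(2\log_2r+2)\ll\log\log(r+1).\qedhere
\]
\end{proof}

\section{Almost periods and recurrence}\label{s:rec}

\subsection{Almost periods force progressions}

We now reverse the passage from colorings to sets. Multiplication by $Q+1$ fixes every residue class modulo $Q$. A set that is nearly $Q$-periodic therefore induces a coloring of the powers of $Q+1$, with as many colors as the length of its largest gap.

\begin{Prop}\label{p:rec}
Let $k\geq2$, and let $A$ be an infinite set with no integral $k$-term geometric progression. Let $Q\in\N$, $N\in\N_0$ and $h=g_A(x)$. If
\begin{equation}\label{eq:cond}
h(N+1)D_A(Q,x)<\Big\lfloor\frac{x}{(Q+1)^N}\Big\rfloor-h,
\end{equation}
then $h\geq\chi_k(N)$.
\end{Prop}

\begin{proof}
Write $\rho=Q+1$, and call $n\leq x$ a \emph{defect} if $\1_A(n)\neq\1_A(n+Q)$. For integers $1\leq m\leq\lfloor x/\rho^N\rfloor-h$ and $0\leq t\leq N$, consider the intervals
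\[
J_t(m)=\big(m\rho^t,(m+h)\rho^t\big]\subset[1,x].
\]
For a fixed $t$, a given defect lies in $J_t(m)$ for at most $h$ values of $m$. By \eqref{eq:cond}, there is an $m$ such that none of $J_0(m),\ldots,J_N(m)$ contains a defect.

For each $t$ choose $i_t\in\{1,\ldots,h\}$ with $m\rho^t+i_t\in A$. Both $m\rho^t+i_t$ and $(m+i_t)\rho^t$ lie in $J_t(m)$, and their difference $i_t(\rho^t-1)$ is a multiple of $Q$. Since $J_t(m)$ contains no defect,
\[
(m+i_t)\rho^t\in A\qquad\text{for }0\leq t\leq N.
\]
If $i_t$ were constant along a $k$-term arithmetic progression with difference $d$, then $A$ would contain a $k$-term geometric progression with ratio $\rho^d$. Hence $t\mapsto i_t$ is a coloring of $\{0,\ldots,N\}$ with at most $h$ colors and no monochromatic $k$-term arithmetic progression.
\end{proof}

\begin{Th}\label{t:lower}
There is an absolute constant $x_0$ with the following property. Let $k\geq2$, let $A$ be an infinite set with no integral $k$-term geometric progression, and let $Q$ be an almost period of $A$ at some $x\geq x_0$. Then
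\[
g_A(x)\geq\chi_k\Big(\frac{\log x}{3\log(Q+1)}\Big)\geq\frac{\chi_k(\log x)}{6\log(Q+1)}.
\]
\end{Th}

\begin{proof}
Let $N=\lfloor\log x/(3\log(Q+1))\rfloor$ and $h=g_A(x)$, and suppose that $h<\chi_k(N)$. Then $h\leq N\leq\frac12\log x$. For large $x$, the left side of \eqref{eq:cond} is at most $\sqrt x\log^2x$, and the right side is at least $x^{2/3}-\log x$. So \eqref{eq:cond} holds, and Proposition \ref{p:rec} gives a contradiction. The second inequality is \eqref{eq:sub} with $M=3\log(Q+1)$.
\end{proof}

\begin{Cor}\label{c:pos}
Let $A$ be syndetic, and suppose that one of the following holds:
\begin{enumerate}[(1)]
\item $\liminf_{x\to\infty}D_A(Q,x)/x=0$ for some $Q\in\N$;
\item along a sequence of $x$ tending to infinity, $A$ has almost periods of size $x^{o(1)}$.
\end{enumerate}
Then $A$ contains arbitrarily long integral geometric progressions.
\end{Cor}

\begin{proof}
Suppose that $A$ has no integral $k$-term progression. In case (1), fix $N$ with $\chi_k(N)>\sup_xg_A(x)$. Then \eqref{eq:cond} holds for a suitable large $x$, contradicting Proposition \ref{p:rec}. In case (2), $\log x/\log(Q+1)$ tends to infinity along the sequence, so $g_A$ is unbounded by Theorem \ref{t:lower}.
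\end{proof}

\subsection{Revisiting Theorems \ref{t:int} and \ref{t:prim}}

It remains to check that our constructions have short almost periods.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Assume (b). For every $\vep>0$, Theorem \ref{t:lower} gives
\[
\chi_k(\log x)^{\alpha+\vep}\geq\tfrac16\chi_k(\log x)^{1-\vep}
\]
for all large $x$. Since $\chi_k$ tends to infinity, $\alpha\geq1$.

Assume (a), and let $0<\vep<1/2$. Let $A$ be the set constructed in Theorem \ref{t:int} with $B=\emptyset$ if $k\geq3$, and the set constructed in Theorem \ref{t:prim} if $k=2$. In both cases we use $\vep/2$ in place of $\vep$. Then $g_A(x)\leq\chi_k(\log x)^{1+\vep}$ for large $x$.

Let $J=\max\{c(j):2^j\leq x\}$ and $Q=Q_J$. We have $J\ll\chi_k(\log x)$, so Lemma \ref{l:labels}(iii) gives
\[
\log(Q+1)\leq\chi_k(\log x)^{\vep}\leq(1+\log x)^{1/2}
\]
for large $x$. If $n\leq x$ and the integers $n$ and $n+Q$ lie in the same interval $[2^j,2^{j+1})$, then $\1_A(n)=\1_A(n+Q)$. Therefore
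\[
D_A(Q,x)\leq Q(\log_2x+2)\leq\sqrt x
\]
for large $x$, and $Q$ is an almost period at $x$.
\end{proof}

\begin{Remark}
Kelley and Meka \cite{KM} proved that a subset of $\{1,\ldots,N\}$ with no three-term arithmetic progression has density at most $\exp(-c(\log N)^{1/12})$. Hence $\chi_3(y)\geq\exp(c'(\log y)^{1/12})$ for large $y$. By Theorem \ref{t:lower}, a set with no integral three-term geometric progression and with an almost period $Q\leq\exp(\sqrt{\log x})$ at $x$ satisfies
\[
g_A(x)\geq\exp\big(c''(\log\log x)^{1/12}\big).
\]
Thus, for such sets, only the exponent $1/2$ in the bound $\exp(C\sqrt{\log\log x})$ can be improved.
\end{Remark}

We conclude with a quantitative form of Question \ref{q:bbhs}. It asks whether almost periods are needed for the lower bound.

\begin{Question}
Let $k\geq2$. Does every infinite set $A$ with no integral $k$-term geometric progression satisfy $g_A(x)\geq\chi_k(\log x)^{1-o(1)}$?
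\end{Question}

\appendix
\section{Colorings with short monochromatic progressions}

The following is a weak form of a theorem of Beck \cite{Beck}. We include its proof for completeness.

\begin{Th}\label{t:beck}
There is a coloring $\beta\colon\N_0\to\{0,1\}$ in which every monochromatic arithmetic progression with difference $d$ has at most $40\log_2(2d)$ terms.
\end{Th}

We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} in the following form. Suppose that each event $E$ of a finite family is mutually independent of the other events outside a set $\Gamma(E)$. Suppose also that there are $x_E\in[0,1)$ with
\[
\mathbb P(E)\leq x_E\prod_{F\in\Gamma(E)}(1-x_F)
\]
for every $E$. Then with positive probability none of the events occurs.

\begin{proof}
Put $L_d=\lceil40\log_2(2d)\rceil$. By compactness, it suffices to color each finite interval so that, for every $d$, no $L_d$-term progression with difference $d$ is monochromatic.

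Color the points independently and uniformly. For each such progression, let $E$ be the event that it is monochromatic. Then $\mathbb P(E)=2^{1-L_d}$, and we put $x_E=2^{-L_d/2}$. Let $\Gamma(E)$ consist of the events of the other progressions that meet this one. At most $L_dL_{d'}$ of them have difference $d'$. Since $L2^{-L/2}\leq2^{-L/4}$ for $L\geq40$,
\[
\sum_{F\in\Gamma(E)}x_F\leq L_d\sum_{d'\geq1}L_{d'}2^{-L_{d'}/2}\leq L_d\sum_{d'\geq1}(2d')^{-10}\leq\frac{L_d}{10}.
\]
Using $1-x\geq4^{-x}$ for $0\leq x\leq1/2$, we obtain
\[
x_E\prod_{F\in\Gamma(E)}(1-x_F)\geq2^{-L_d/2-L_d/5}\geq2^{1-L_d},
\]
and the local lemma applies.
\end{proof}

\end{document}
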